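\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rist}{rst}
\DeclareMathOperator{\Lc}{L}
\DeclareMathOperator{\Rc}{R}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Longest orbits and Engel elements]{Longest orbits and Engel elements in weakly branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, elementary and self-contained proofs of the theorems of
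Fern\'andez-Alcober, Noce and Tracey on Engel elements in weakly branch groups.
In particular, we show that these groups have no non-trivial bounded left Engel
elements, and that a branch group with a non-trivial left Engel element is
virtually a $p$-group. Both facts come from choosing an orbit of maximum length
and expanding one binomial. We also answer a question of the same authors, by
constructing a weakly branch group with a left Engel element of infinite order.
\end{abstract}

\maketitle

\section{Introduction}

Groups acting on rooted trees are a rich source of examples in problems of
Burnside type, and more recently they have played the same role in Engel theory.
This paper concerns the Engel elements of branch and weakly branch groups, whose
definitions are recalled in Section~\ref{sec:trees}.

For elements $g$ and $x$ of a group $G$, put $[g,_0 x]=g$ and
$[g,_n x]=[[g,_{n-1}x],x]$ for $n\ge 1$. We call $x$ a \emph{left Engel element}
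if for each $g\in G$ we have $[g,_n x]=1$ for some $n\ge 1$. When a single $n$
works for all $g$, the element $x$ is \emph{left $n$-Engel}, or a \emph{bounded
left Engel element}. We call $x$ a \emph{right Engel element} if for each
$g\in G$ we have $[x,_n g]=1$ for some $n\ge 1$. The sets of left, bounded left
and right Engel elements are denoted by $\Lc(G)$, $\ol{\Lc}(G)$ and $\Rc(G)$,
and $G$ is an \emph{Engel group} if $\Lc(G)=G$.

The first results on these sets for groups acting on trees dealt with particular
families. Bartholdi \cite{Bar} found that the non-trivial left Engel elements of
the first Grigorchuk group are its involutions, and Noce and Tortora \cite{NT}
deduced that this group has no non-trivial bounded left Engel or right Engel
elements. Fern\'andez-Alcober, Garreta and Noce \cite{FGN} obtained $\Lc(G)=1$
for a class of fractal groups. The general case was then treated by
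Fern\'andez-Alcober, Noce and Tracey \cite{FNT}, to whom Theorems~\ref{thm:A},
\ref{thm:B} and \ref{thm:C} below are due. Our aim is to give a simpler proof of
their main result, which is the following.

\begin{theorem}\label{thm:A}
Every weakly branch group $G$ has the following properties:
\begin{enumerate}
\item $\ol{\Lc}(G)=1$.
\item If $\Lc(G)$ contains a non-trivial element of finite order, then there is
a prime $p$ such that all elements of finite order in $\Lc(G)$ are $p$-elements
and $\Rist_G(n)$ is a $p$-group for some $n\ge 1$.
\end{enumerate}
\end{theorem}

The same argument also yields their theorem on branch groups.

\begin{theorem}\label{thm:B}
Let $G$ be a branch group with $\Lc(G)\ne 1$. Then there is a prime $p$ such
that $G$ is virtually a $p$-group and every element of $\Lc(G)$ is a
$p$-element. In particular, $G$ is periodic.
\end{theorem}

The proofs in \cite{FNT} are the only earlier ones that we know. There, an
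automorphism of finite order is first given a \emph{fundamental system of
vertices}, obtained from a partial order on sets of orbit lengths. The problem is
moved to \emph{reduced trees} and then to wreath products of cyclic groups, where
it is settled by Baer's theorem on Engel elements of finite groups and by
Liebeck's computation of Engel degrees \cite{Lie}. Elements of infinite order
are handled separately, and for Theorem~\ref{thm:B} this requires a further
analysis of centralizers in wreath products.

We keep the basic idea of \cite{FNT}, which is to test an Engel element $f$
against the rigid stabilizer of a vertex whose $f$-orbit does not grow further
down the tree. However, none of the tools just listed is needed. A suitable
vertex is found by taking a longest orbit. The algebra reduces to
Lemma~\ref{lem:key}: if the $f$-orbit of $v$ has length $m$, and
$g\in\Rist_G(v)$ commutes with $f^m$, then
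\[
[g,_n f]=1 \quad\Longrightarrow\quad g^{p^{n-1}}=1
\qquad\text{for every prime $p$ dividing $m$.}
\]
Since this assumes nothing about the orders of $f$ and $g$, it serves for both
parts of Theorem~\ref{thm:A} and for Theorem~\ref{thm:B}. No external result is
used in any of our proofs, and the references are given only as credit.

For completeness we include the third theorem of \cite{FNT}. In this case our
proof is just a condensed form of the original one.

\begin{theorem}\label{thm:C}
Let $G$ be a weakly branch group such that none of the subgroups $\Rist_G(n)$,
$n\ge 1$, is an Engel group. Then $\Rc(G)=1$.
\end{theorem}

Question~1 of \cite{FNT} asks whether a left Engel element of a weakly branch
group can have infinite order. We show that it can, so that the restriction to
elements of finite order in Theorem~\ref{thm:A}(ii) is necessary. We have not
found this question answered elsewhere.

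\begin{theorem}\label{thm:D}
For every prime $p$, there is a weakly branch group $G$ on the $p$-adic tree
which is locally nilpotent and not periodic. In particular, $\Lc(G)=G$ contains
elements of infinite order.
\end{theorem}

Section~\ref{sec:trees} contains the definitions and two lemmas about orbits, and
Section~\ref{sec:commutators} contains two commutator calculations.
Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:D} are proved in
Section~\ref{sec:left}, and Theorem~\ref{thm:C} in Section~\ref{sec:right}.

\vspace{8pt}

\noindent
\textit{Notation and terminology.}
Groups act on the right, and $vf$ is the image of $v$ under $f$. We use the
conventions $g^f=f^{-1}gf$ and $[g,f]=g^{-1}g^f$. A \emph{$p$-element} is an
element whose order is a power of the prime $p$, and a \emph{$p$-group} is a
group, possibly infinite, consisting of $p$-elements. Results of \cite{FNT} are
numbered as in its arXiv version.

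\section{Orbits of automorphisms of rooted trees}
\label{sec:trees}

Throughout, $\T$ is a spherically homogeneous rooted tree: for each $n\ge 0$, all
vertices on level $n$ have the same finite number, at least $2$, of immediate
descendants. We write $\T_v$ for the subtree formed by a vertex $v$ and its
descendants.

Let $G\le\Aut\T$. The \emph{rigid stabilizer} $\Rist_G(v)$ consists of the
elements of $G$ that fix every vertex outside $\T_v$. Such elements fix the whole
level of $v$ pointwise. We have $\Rist_G(w)\le\Rist_G(v)$ for $w\in\T_v$, and
\begin{equation}\label{eq:conj}
\Rist_G(v)^f=\Rist_G(vf) \qquad\text{for all $f\in G$.}
\end{equation}
The rigid stabilizers of distinct vertices on level $n$ move disjoint sets of
vertices. Hence they generate their direct product, a normal subgroup of $G$
denoted by $\Rist_G(n)$. Note that $\Rist_G(n+1)\le\Rist_G(n)$.

Suppose that $G$ is transitive on every level. Then $G$ is \emph{weakly branch}
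if every $\Rist_G(n)$ is non-trivial, and \emph{branch} if every $\Rist_G(n)$ has
finite index in $G$. As $G$ is infinite, the second condition implies the first.
By \eqref{eq:conj}, the direct factors $\Rist_G(v)$ of $\Rist_G(n)$ are conjugate
in $G$, so in a weakly branch group all of them are non-trivial.

For $f\in\Aut\T$, let $\ell_f(v)$ be the length of the orbit of $v$ under
$\langle f\rangle$. A power of $f$ that fixes a descendant of $v$ also fixes $v$,
and so
\begin{equation}\label{eq:div}
\ell_f(v) \text{ divides } \ell_f(w) \qquad\text{for all $w\in\T_v$.}
\end{equation}

\begin{Lemma}\label{lem:longest}
Let $f\in G\le\Aut\T$ and $m=\ell_f(v)$. If $\ell_f(w)\le m$ for all $w\in\T_v$,
then $f^m$ fixes $\T_v$ pointwise, and therefore centralizes $\Rist_G(v)$.
\end{Lemma}

\begin{proof}
By \eqref{eq:div}, we have $\ell_f(w)=m$ for all $w\in\T_v$. Thus $f^m$ moves
only vertices outside $\T_v$, while $\Rist_G(v)$ moves only vertices inside
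$\T_v$.
\end{proof}

The next fact is well known; see \cite[Proposition~3.3]{FNT}, or \cite{Abe} for
the stronger result that weakly branch groups satisfy no law. Our proof is an
extremal version of the usual way of lengthening an orbit, as in
\cite[Lemma~6.8]{BGS} and \cite[Lemma~2.3]{FLN}.

\begin{Lemma}\label{lem:exponent}
If $G$ is weakly branch, then no $\Rist_G(v)$ has finite exponent.
\end{Lemma}

\begin{proof}
Otherwise we can choose $x\in\Rist_G(v)$ and $w\in\T_v$ so that $k=\ell_x(w)$ is
as large as possible. Take $1\ne y\in\Rist_G(w)$. Then $yx\in\Rist_G(v)$, and
$\ell_{yx}(w)=k$ because $y$ fixes the level of $w$ pointwise. By the maximality
of $k$ and Lemma~\ref{lem:longest}, both $x^k$ and $(yx)^k$ fix $\T_w$ pointwise.
Since $y$ acts trivially on $\T_{wx^i}$ for $0<i<k$, every $z\in\T_w$ satisfies
\[
z=z(yx)^k=(zy)x^k=zy.
\]
Hence $y=1$, a contradiction.
\end{proof}

\section{Engel commutators in rigid stabilizers}
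\label{sec:commutators}

In this section, $G$ is any subgroup of $\Aut\T$, and we fix $f\in G$, a vertex
$v$, an element $g\in\Rist_G(v)$ and an integer $n\ge 1$. We draw two
consequences from the relation $[g,_n f]=1$. The first is the observation made in
\cite[Lemma~3.4(i)]{FNT}.

\begin{Lemma}\label{lem:length}
If $[g,_n f]=1$ and $g\ne 1$, then $\ell_f(v)\le n$.
\end{Lemma}

\begin{proof}
Suppose that $v,vf,\ldots,vf^n$ are distinct. By \eqref{eq:conj} and induction on
$i\le n$, the commutator $[g,_i f]$ lies in
$\Rist_G(v)\times\cdots\times\Rist_G(vf^i)$ and has last component $g^{f^i}$.
Thus $[g,_n f]\ne 1$.
\end{proof}

The second is the heart of the paper. It uses a standard property of the
augmentation ideal of a cyclic group of order $p$, in the spirit of the work of
Baumslag \cite{Bau} and Liebeck \cite{Lie} on nilpotent wreath products. For an
involution acting on the binary tree, it corresponds to \cite[Lemma~2.1]{NT}.

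\begin{Lemma}\label{lem:key}
Let $m=\ell_f(v)$, and let $p$ be a prime dividing $m$. If $[g,_n f]=1$ and $g$
commutes with $f^m$, then $g^{p^{n-1}}=1$.
\end{Lemma}

\begin{proof}
The conjugates of $g$ under $\langle f\rangle$ are
$g,g^f,\ldots,g^{f^{m-1}}$. They lie in the rigid stabilizers of distinct
vertices on one level, so they generate an abelian group $A$. Conjugation by $f$
induces an automorphism $t$ of $A$ with $t^m=1$. We work in the commutative
subring $\Z[t]$ of $\End A$, where $t-1$ is the map $a\mapsto[a,f]$. The element
$(t-1)^n$ annihilates $g$, and hence all its conjugates, so $(t-1)^n=0$.

Put $\delta=t^{m/p}-1$. This is a multiple of $t-1$, so $\delta^n=0$. Expanding
$(1+\delta)^p=1$ gives $p\delta=r\delta^2$ for some $r\in\Z[t]$, and therefore
\[
p^{n-1}\delta=r^{n-1}\delta^n=0.
\]
This says that $g^{p^{n-1}}$ commutes with $f^{m/p}$. Since $f^{m/p}$ moves $v$,
it follows from \eqref{eq:conj} that
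\[
g^{p^{n-1}}\in\Rist_G(v)\cap\Rist_G(vf^{m/p})=1. \qedhere
\]
\end{proof}

\section{Left Engel elements}
\label{sec:left}

Theorems~\ref{thm:A} and \ref{thm:B} are both applications of the next
proposition.

\begin{Proposition}\label{prop:main}
Let $G\le\Aut\T$ and $f\in\Lc(G)$. Suppose that a prime $p$ divides $\ell_f(v)$
and that $\ell_f$ is bounded on $\T_v$. Then $\Rist_G(w)$ is a $p$-group for some
$w\in\T_v$. If $f$ is left $n$-Engel, then the exponent of this group divides
$p^{n-1}$.
\end{Proposition}

\begin{proof}
Choose $w\in\T_v$ with $m=\ell_f(w)$ as large as possible. Then $p$ divides $m$
by \eqref{eq:div}, and $f^m$ centralizes $\Rist_G(w)$ by
Lemma~\ref{lem:longest}. So Lemma~\ref{lem:key} applies to every
$g\in\Rist_G(w)$.
\end{proof}

Let us say that a prime $p$ is \emph{associated} to a weakly branch group $G$ if
$\Rist_G(n)$ is a $p$-group for some $n\ge 1$. By transitivity on levels, this
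happens as soon as one $\Rist_G(w)$ is a $p$-group. Since the $\Rist_G(n)$ form a
chain of non-trivial groups, at most one prime is associated to $G$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i) Suppose that $f\ne 1$ is left $n$-Engel. All rigid stabilizers of vertices
are non-trivial, so Lemma~\ref{lem:length} gives $\ell_f\le n$ on the whole tree.
Applying Proposition~\ref{prop:main} at a vertex moved by $f$, we find some
$\Rist_G(w)$ of finite exponent. This contradicts Lemma~\ref{lem:exponent}.

(ii) Let $f\in\Lc(G)$ have finite order, and let $p$ be any prime dividing this
order. The order of $f$ is the least common multiple of its orbit lengths, so
$\ell_f$ is bounded and $p$ divides some $\ell_f(v)$. By
Proposition~\ref{prop:main}, $p$ is associated to $G$. Both assertions now follow
from the uniqueness of the associated prime.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
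Let $1\ne f\in\Lc(G)$. Take a vertex $v$ moved by $f$, say on level $n$, and a
prime $p$ dividing $m=\ell_f(v)$. Since $G$ is branch, $f^k\in\Rist_G(n)$ for
some $k\ge 1$. Let $g$ be the component of $f^k$ in $\Rist_G(v)$. Conjugation by
$f^m$ fixes $f^k$, permutes the direct factors of $\Rist_G(n)$ and preserves the
factor $\Rist_G(v)$. Hence it fixes $g$, and Lemma~\ref{lem:key} shows that $g$
has finite order.

As $f^k$ agrees with $g$ on $\T_v$, it follows that $\ell_f$ is bounded on
$\T_v$. By Proposition~\ref{prop:main}, $p$ is associated to $G$. Thus $G$ has a
$p$-subgroup of finite index, and in particular is periodic. By the proof of
Theorem~\ref{thm:A}(ii), all elements of $\Lc(G)$ are then $p$-elements.
\end{proof}

\begin{Remark}
The expanded form of Theorem~\ref{thm:A} in \cite[Theorem~4.1]{FNT} has one more
assertion, which also follows at once. Let $G\le\Aut\T$ have all rigid
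stabilizers of vertices non-trivial, and let $\mathcal{O}$ be an orbit of
$f\in\Lc(G)$ of length $m>1$ such that $\ell_f=m$ on $\T_v$ for all
$v\in\mathcal{O}$. By Lemmas~\ref{lem:longest} and \ref{lem:key}, the group
$\prod_{v\in\mathcal{O}}\Rist_G(v)$ is a $p$-group for every prime $p$ dividing
$m$. Since this group is non-trivial, $m$ is a prime power.
\end{Remark}

We finish this section with the example announced in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Identify the vertices of the $p$-adic tree with the finite words over $\Z/p\Z$.
Let $P_N$ be the group of automorphisms that add to each of the first $N$ letters
of a word an amount depending only on the preceding letters, and leave all later
letters unchanged. This is the iterated wreath product of $N$ cyclic groups of
order $p$, so it is a finite $p$-group. The union $\FF_p$ of the $P_N$ is
transitive on every level and has non-trivial rigid stabilizers. Hence every
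group of automorphisms containing $\FF_p$ is weakly branch.

Define an automorphism $f$ as follows. Cut a word into consecutive blocks of
lengths $1,2,3,\ldots$, the last of which may be incomplete. Read each block as a
number in base $p$, with the least significant digit first, and add $1$ to it,
discarding any carry out of the block. Then $f$ acts with order $p^k$ on the
$k$th block, so $f$ has infinite order. Put $G=\langle\FF_p,f\rangle$.

For $k\ge 1$ and $N=1+2+\cdots+k$, write $f=f_kh_k$, where $f_k$ performs the
additions in the first $k$ blocks and $h_k$ performs the remaining ones. Then
$f_k\in P_N$. Also, $h_k$ centralizes $P_N$, because $P_N$ reads and changes only
the first $N$ letters, and $h_k$ only the later ones. Therefore
$\langle P_N,f\rangle=P_N\langle h_k\rangle$ is nilpotent. Since $G$ is the
ascending union of these subgroups, it is locally nilpotent.
\end{proof}

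This group is not finitely generated, and our construction does not decide
whether a finitely generated weakly branch group can have left Engel elements of
infinite order.

\section{Right Engel elements}
\label{sec:right}

The following argument is that of \cite[Theorem~5.2]{FNT}, which extends the one
in \cite{NT}. We carry it out directly inside $\Rist_G(n)$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $1\ne f\in\Rc(G)$, and let $v$ be a vertex moved by $f$, say on
level $n$. Let $\pi\colon\Rist_G(n)\to\Rist_G(v)$ be the projection. Given
$a,b\in\Rist_G(v)$, put
\[
x=a\,(ab^{-1})^{f^{-1}}\in\Rist_G(n).
\]
Since $vf^{-1}$ and $vf$ are different from $v$, we have $\pi(x)=a$ and
$\pi(x^f)=ab^{-1}$. Hence $[f,x]=(x^f)^{-1}x$ lies in $\Rist_G(n)$ and projects
to $b$. Consequently
\[
\pi([f,_{k+1}x])=[b,_k a] \qquad\text{for all $k\ge 0$,}
\]
and the left-hand side is trivial for large $k$. Thus $\Rist_G(v)$ is an Engel
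group. Then so is $\Rist_G(n)$, being a direct product of finitely many copies of
$\Rist_G(v)$, contrary to the hypothesis.
\end{proof}

\end{document}
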